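\documentclass[draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\e}{\mathrm{e}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{The Optimal Product Distance of Rotated Constellations, and Detection in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the largest minimum product distance $d_p$ that a real rotation of large dimension $B$ can give to a QAM constellation. The optimal value of $B\,d_p^{2/B}$ tends to $1/\lambda$, where $\lambda=1.7336\ldots$ is Siegel's constant from the trace problem for algebraic integers. This holds for all constellations with $o(\sqrt B)$ bits per symbol, and no real linear precoder does better. The limit is $0.62$ dB above that of the cyclotomic rotations and $2.39$ dB below the classical upper bound. We then show that optimal performance does not require exponential detection complexity. For any fixed QAM constellation in Nakagami-$m$ block fading, asymptotically orthogonal precoders with a detector of complexity polynomial in $B$ achieve full rate, full diversity and a coding gain arbitrarily close to the best maximum-likelihood coding gain of any real precoder.
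\end{abstract}

\begin{IEEEkeywords}
Block-fading channels, coding gain, detection complexity, linear rotations, product distance, signal space diversity.
\end{IEEEkeywords}

\section{Introduction}
A rotation of dimension $B$ spreads each information symbol over $B$ independent fades at no cost in rate or energy \cite{BB92,BV98}. Its performance at high signal-to-noise ratio (SNR) is governed by the minimum product distance $d_p$, and maximizing $d_p$ is the basic design problem of signal space diversity. The standard constructions come from totally real number fields \cite{BV98,BOV04,OV04}. In terms of $\Delta=B\,d_p^{2/B}$, the arithmetic--geometric mean inequality gives $\Delta\le1$ \cite{XWG03}. Complex matrices attain this value when $B$ is a power of two \cite{GBB97}, but only real matrices give full diversity when each real component fades on its own. The real cyclotomic rotations have $\Delta\to1/2$ \cite{BOV04}. To our knowledge, neither $1/2$ nor $1$ has been improved for real rotations of large dimension, even for binary inputs.

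The second difficulty with large rotations is detection. Guill\'en i F\`abregas and Caire \cite{GC07} measure complexity by the dimension $N$ of the rotation, since exhaustive detection is exponential in $N$, and find the resulting rate-diversity-complexity tradeoff of the block-fading channel. In their scheme, full diversity at code rates above $1/2$ requires $N=B$. Detectors aided by lattice reduction retain the maximum-likelihood (ML) diversity at polynomial cost \cite{TMK07,JE10}, but the known bounds on their SNR loss grow exponentially with the dimension \cite{Ling11}. This leaves open whether efficient detection must be paid for in coding gain.

In this paper, we settle both questions for large $B$. We show that the optimal $\Delta$ tends to $1/\lambda=0.5768\ldots$, where $\lambda$ is the constant in Siegel's bound on the trace of totally positive algebraic integers \cite{Siegel45}. The converse applies the extremal inequality behind Siegel's bound to each row of the matrix. The matching rotations use no number fields: we build orthogonal matrices whose columns imitate independent random variables with a prescribed law. We then write algebraic codes into the low-order digits of these matrices, and obtain a polynomial-time detector with asymptotically the ML error probability.

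\section{System Model}
We consider a block-fading channel with $B$ blocks, in which the receiver knows the fading. A vector of $B$ symbols from a unit-energy $Q^2$-QAM constellation, $Q\ge2$, is multiplied by a real matrix $M$, and one component is sent in each block. The in-phase and quadrature parts then separate. After scaling and removing a known offset, each is described by
\begin{equation}
y_b=g_b\,(Mu)_b+z_b,\qquad g_b=\sqrt{\rho\gamma_b},\qquad b=1,\dots,B,
\label{eq:model}
\end{equation}
where $u$ is uniform on $\Uc=\{0,\dots,Q-1\}^B$, the $z_b$ are i.i.d.\ standard Gaussian, and $\rho=12\,{\sf SNR}/(Q^2-1)$. The fading is Nakagami-$m$ with $m>0$, so the $\gamma_b$ are i.i.d.\ with density $m^m\gamma^{m-1}\e^{-m\gamma}/\Gamma(m)$. Model \eqref{eq:model} also describes the component-interleaved channel of \cite{BV98}.

A \emph{precoder} is a matrix $M\in\RR^{B\times B}$ with $\sum_{b,j}M_{bj}^2\le B$, and a \emph{rotation} is an orthogonal matrix. Let $\Dc$ be the set of nonzero differences of points of $\Uc$.

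\begin{definition}
The normalized product distance of a vector $v$, and that of the precoder, are
\[
\Delta(M,v)=B\prod_{b=1}^B|(Mv)_b|^{2/B},\qquad \Delta(M)=\min_{v\in\Dc}\Delta(M,v).
\]
\end{definition}

\begin{definition}
The coding gain of a precoder and a detector with vector error probability $P_e(\rho)$ is
\[
G=\liminf_{\rho\to\infty}\ \frac{8mB}{\rho}\,P_e(\rho)^{-1/(mB)}.
\]
\end{definition}
In words, $P_e$ behaves as $(8mB/(G\rho))^{mB}$, and $G>0$ implies the full diversity $mB$.

By Craig's formula for the Gaussian tail, the pairwise error probability of a difference $v$ is
\begin{equation}
P(v)=\frac1\pi\int_0^{\pi/2}\prod_{b=1}^B\Big(1+\frac{\rho\,(Mv)_b^2}{8m\sin^2\omega}\Big)^{-m}d\omega
\ \le\ c_B\Big(\frac{8mB}{\rho\,\Delta(M,v)}\Big)^{mB},
\label{eq:pep}
\end{equation}
where $c_B=\frac1\pi\int_0^{\pi/2}\sin^{2mB}\omega\,d\omega$ satisfies $c_B\le1$ and $c_B^{1/B}\to1$. After multiplication by $\rho^{mB}$, the two sides have the same limit as $\rho\to\infty$. Let $\Dc_0$ consist of the unit vectors $e_j$ and the vectors $e_j\pm e_l$, $j\ne l$. For $v\in\Dc_0$, at least a quarter of the points $u\in\Uc$ have $u+v\in\Uc$. Hence the ML error probability satisfies
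\begin{equation}
\frac14\max_{v\in\Dc_0}P(v)\le P_{\rm ML}\le\sum_{v\in\Dc}P(v).
\label{eq:ml}
\end{equation}

\section{Optimal Product Distance}
Siegel's constant \cite{Siegel45} is
\begin{equation}
\lambda=\e\,(1+1/\vartheta)^{-\vartheta}=1.7336\ldots,
\label{eq:lambda}
\end{equation}
where $\vartheta=0.31448\ldots$ solves
\begin{equation}
(1+\vartheta)\log(1+1/\vartheta)+\frac{\log\vartheta}{1+\vartheta}=1 .
\label{eq:theta}
\end{equation}
We have the following two bounds.

\begin{proposition}
\label{prop:ub}
For every $B\ge2$, every precoder $M$ and every $\tau>0$,
\begin{equation}
\min_{v\in\Dc_0}\Delta(M,v)\le\frac1{B-1+\tau}\Big(\prod_{k=1}^Bk^k(k-1+\tau)^{k-1+\tau}\Big)^{\frac1{B(B-1+\tau)}}.
\label{eq:ub}
\end{equation}
For $\tau=\vartheta B$, the right-hand side tends to $1/\lambda$ as $B\to\infty$.
\end{proposition}
\begin{IEEEproof}See Appendix \ref{app:ub}.\end{IEEEproof}

\begin{proposition}
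\label{prop:lb}
Let $\epsilon>0$, and let $Q=Q(B)$ satisfy $\log Q=o(\sqrt B)$. For every sufficiently large $B$ there is a rotation $U$ with $\Delta(U)\ge1/\lambda-\epsilon$.
\end{proposition}
\begin{IEEEproof}See Appendix \ref{app:lb}.\end{IEEEproof}

Together they determine the optimum.

\begin{theorem}
\label{th:dp}
Let $Q=Q(B)\ge2$ satisfy $\log Q=o(\sqrt B)$. Then
\[
\lim_{B\to\infty}\ \max_{\text{rotations }U}\Delta(U)=\lim_{B\to\infty}\ \max_{\text{precoders }M}\Delta(M)=\frac1\lambda=0.5768\ldots
\]
\end{theorem}
\begin{IEEEproof}
Every rotation is a precoder and $\Dc_0\subset\Dc$. Proposition \ref{prop:ub} therefore bounds both upper limits by $1/\lambda$. Proposition \ref{prop:lb} bounds both lower limits by $1/\lambda-\epsilon$ for every $\epsilon>0$.
\end{IEEEproof}

When $2B+1$ is prime, the cyclotomic rotation has $d_p=(2B+1)^{-(B-1)/2}$ \cite{BOV04}, attained by a unit vector. Its asymptotic loss is thus $10\log_{10}(2/\lambda)=0.62$ dB. A uniformly random rotation loses at least $3.1$ dB, since its nearly Gaussian columns give $\Delta(U,e_1)\to0.28\ldots$ In our construction the entries of $\sqrt B\,U$ are instead distributed approximately as $\pm\sqrt\alpha$, where $\alpha$ has a Marchenko--Pastur law.

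The bound \eqref{eq:ub} is also informative in small dimension. For $B=2$ and $\tau=4$ it gives $2/\sqrt5$, which the cyclotomic rotation attains. For $B=4$ and $\tau=5$ it gives $0.797$. The Kr\"uskemper rotation used in \cite{GC07} has $\Delta=4\cdot725^{-1/4}=0.771$ \cite{OV04}, so no real precoder improves on its product distance by more than $0.15$ dB, even for QPSK.

\section{Optimal Coding Gain with Polynomial Complexity}
We now fix $Q$ and $m$. An algorithm runs in polynomial time if, on rational inputs $(y_b,g_b)_{b\le B}$, its running time is polynomial in $B$ and the input length. The polynomial may depend on the parameters that are held fixed.

\begin{proposition}
\label{prop:list}
Fix $Q$, $m$ and $\epsilon,\beta>0$. For every sufficiently large $B$ there is a precoder $M$, whose singular values tend uniformly to $1$ as $B\to\infty$, with the following properties.
\begin{enumerate}
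\item $\sum_{v\in\Dc}\Delta(M,v)^{-mB}\le(\lambda+\epsilon)^{mB}$.
\item A polynomial-time algorithm outputs a list $\Lc\subset\Uc$ such that $\Pr(u\notin\Lc)\le(\beta B/\rho)^{mB}$ for every $\rho>0$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}See Appendix \ref{app:list}.\end{IEEEproof}

The list is produced by three procedures. If a few blocks are very strong, many digits of their outputs are reliable, and $u$ follows by linear algebra. If a small but fixed fraction of the blocks is moderately strong, each gives one digit, and $u$ follows by Reed--Solomon decoding. If few blocks are in a deep fade, convex programming finds a point close to $u$. The channels on which all three fail are much rarer than those that cause an ML error.

Coding across digits is an idea from the universal codes of \cite{TV06}, where the map to the transmitted signal is nonlinear. The convex steps are the box relaxation \cite{TRL01} and $\ell_1$ recovery \cite{CRT06}. Here they must work for every message and every ordering of the fades.

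\begin{theorem}
\label{th:gain}
Fix $Q$, $m$ and $\epsilon>0$, and let $B$ be sufficiently large. Every precoder with every detector has $G\le1/\lambda+\epsilon$. There is a precoder, with all singular values in $[1-\epsilon,1+\epsilon]$, and a polynomial-time detector for which
\[
G\ge\frac1\lambda-\epsilon\qquad\text{and}\qquad\limsup_{\rho\to\infty}\frac{P_e(\rho)}{P_{\rm ML}(\rho)}\le1+2^{-B}.
\]
\end{theorem}
\begin{IEEEproof}
The upper bound follows from \eqref{eq:pep}, \eqref{eq:ml} and Proposition \ref{prop:ub}. For the second statement, apply Proposition \ref{prop:list} with $(\beta/8m)^m=1/4$, and output the most likely point of $\Lc$. Then
\[
P_e\le P_{\rm ML}+4^{-B}(8mB/\rho)^{mB}.
\]
By \eqref{eq:pep} and \eqref{eq:ml}, $P_{\rm ML}\le(8mB(\lambda+\epsilon)/\rho)^{mB}$, which gives the bound on $G$. Since $\Delta(M,e_j)\le1$ for some $j$, the same relations give $\liminf_{\rho\to\infty}(\rho/8mB)^{mB}P_{\rm ML}\ge c_B/4$. This exceeds $2^{-B}$ for large $B$, and the bound on the ratio follows.
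\end{IEEEproof}

Theorem \ref{th:gain} concerns uncoded transmission, for which the scheme of \cite{GC07} needs $N=B$ to reach full diversity. It shows that the dimension of the precoder need not translate into exponential running time, even when the coding gain is taken into account.

\section{Conclusions}
We have found the asymptotically optimal product distance of real rotations and real linear precoders of finite QAM constellations. It is given by Siegel's constant, and exceeds that of the cyclotomic rotations. We have also shown that the corresponding coding gain can be approached with a polynomial-time detector.

The constructions are asymptotic, and the degree of the polynomial is large. The efficiently detectable precoders are only asymptotically orthogonal. For the whole lattice $\ZZ^B$ the upper bound $1/\lambda$ remains valid, but we do not know whether it can be attained.

\appendices
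\section{Notation}
Logarithms are natural and $\log^+x=\max(0,\log x)$. We write $|\cdot|$ for the Euclidean norm of a vector and $\|\cdot\|$ for the operator norm. The restriction of $x$ to a set $S$ of coordinates is $x_S$. All limits are for $B\to\infty$, and ``with high probability'' means with probability tending to one. The letters $C$ and $C_\eta$ denote constants that may change from line to line. Unless stated otherwise, $C$ is absolute and $C_\eta$ depends only on $\eta$.

We use the following known facts.
\begin{itemize}
\item[(F1)] For $\delta\le1$, the set of unit vectors of $\RR^B$ with at most $n$ nonzero entries contains a $\delta$-net of size at most $(3\e B/(n\delta))^n$ \cite[Sec.~4.2]{V18}.
\item[(F2)] A $B\times B$ matrix with independent zero-mean entries bounded by $1$ has norm at most $C\sqrt B$ with high probability \cite[Thm.~4.4.5]{V18}.
\item[(F3)] If independent real random variables $X_j$ have densities bounded by $L$ and $|w|=1$, then $\sum_jw_jX_j$ has a density bounded by $\sqrt2L$ \cite[Thm.~1.2]{RV15}.
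\end{itemize}
For Hadamard matrices, Cauchy matrices and Reed--Solomon decoding we refer to \cite{MS77}.

\section{Proof of Proposition \ref{prop:ub}}
\label{app:ub}
Let $T=B-1+\tau$ and $\Pi_\tau=\prod_{k=1}^Bk^k(k-1+\tau)^{k-1+\tau}$. For nonnegative numbers $\alpha_1,\dots,\alpha_B$ with mean $\bar\alpha$,
\begin{equation}
\prod_{j<l}(\alpha_j-\alpha_l)^2\prod_j\alpha_j^\tau\le(\bar\alpha/T)^{BT}\,\Pi_\tau .
\label{eq:laguerre}
\end{equation}
This is the classical inequality of Stieltjes and Schur. Both sides are homogeneous of degree $BT$. For $\bar\alpha=T$, the left-hand side is maximized by the zeros of the Laguerre polynomial $L_B^{(\tau-1)}$ \cite[Thm.~6.7.2]{Szego}. These zeros have product $\prod_k(k-1+\tau)$ and discriminant $\prod_kk^k(k-1+\tau)^{k-1}$ \cite[Sec.~6.71]{Szego}.

Put $\alpha_{bj}=BM_{bj}^2$ and $\Delta_0=\min_{v\in\Dc_0}\Delta(M,v)$. Then $\prod_b\alpha_{bj}=\Delta(M,e_j)^B\ge\Delta_0^B$, and
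\[
\prod_b|\alpha_{bj}-\alpha_{bl}|=\big(\Delta(M,e_j-e_l)\,\Delta(M,e_j+e_l)\big)^{B/2}\ge\Delta_0^B .
\]
Apply \eqref{eq:laguerre} to each row $b$ and multiply. The row means $\bar\alpha_b$ sum to at most $B$, so their product is at most $1$. We obtain $\Delta_0^{B^2T}\le T^{-B^2T}\Pi_\tau^B$, which is \eqref{eq:ub}.

For $\tau=\vartheta B$, the logarithm of the bound is a Riemann sum up to $O(\log B/B)$. It tends to
\[
\frac1{1+\vartheta}\Big(\int_0^1x\log x\,dx+\int_\vartheta^{1+\vartheta}x\log x\,dx\Big)-\log(1+\vartheta)=\frac{I_2+\vartheta I_1}{1+\vartheta},
\]
where
\begin{equation}
I_1=-1+\vartheta\log(1+1/\vartheta),\qquad
I_2=\frac{\vartheta-1-\log(1+\vartheta)-\vartheta^2\log(1+1/\vartheta)}2 .
\label{eq:I}
\end{equation}
Equation \eqref{eq:theta} is equivalent to $I_1=I_2$, and \eqref{eq:lambda} says that $I_1=-\log\lambda$. This proves the second claim.

\section{Proof of Proposition \ref{prop:lb}}
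\label{app:lb}
We first find a suitable law for the entries, and then a rotation whose columns imitate it. A small random rotation finally removes the coordinates that are too close to zero.

\subsection{The law of the entries}
Let $s=(1+\vartheta)^{-1/2}$ and $\alpha=1+s^2+2s\cos\omega$, where $\omega\in[0,\pi]$ has density $2\sin^2\omega/(\pi\alpha)$. This is the Marchenko--Pastur law of ratio $s^2$. Let $\mu$ be the law of $X=\pm\sqrt\alpha$ with an independent uniform sign. It has a bounded density, supported on $1-s\le|x|\le1+s$. Below, $X_1,X_2,\dots$ are independent with law $\mu$.

\begin{lemma}
\label{lem:law}
We have $\EE X^2=1$, and $\EE\log|\sum_jv_jX_j|\ge-\frac12\log\lambda$ for every nonzero integer vector $v$.
\end{lemma}
\begin{IEEEproof}
The expansion $\sin\omega/\alpha=\sum_{k\ge1}(-s)^{k-1}\sin k\omega$ gives $\EE\cos\omega=-s/2$ and $\EE\cos k\omega=-(1-s^2)(-s)^{k-2}/2$ for $k\ge2$. Hence $\EE\alpha=1$. Let $\alpha'$ be an independent copy of $\alpha$. Taking expectations in the Fourier series
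\[
\log\alpha=-2\sum_{k\ge1}\frac{(-s)^k\cos k\omega}k,\qquad
\log|\alpha-\alpha'|=\log s-2\sum_{k\ge1}\frac{\cos k\omega\cos k\omega'}k
\]
gives $\EE\log\alpha=I_1$ and $\EE\log|\alpha-\alpha'|=I_2$, as defined in \eqref{eq:I}. Since $\mu$ is symmetric,
\[
\EE\log|X_1|=\EE\log|X_1-X_2|=-\tfrac12\log\lambda .
\]
This settles the case in which $v$ has one nonzero entry.

Otherwise, let $v_1v_2\neq0$ and $Y=\sum_jv_jX_j$. Let $\phi$ be the characteristic function of $\mu$, which is real. Then
\[
\EE\cos tY=\prod_j\phi(v_jt)\le\tfrac12\big(\phi(v_1t)^2+\phi(v_2t)^2\big),
\]
and $\phi(v_it)^2=\EE\cos(tv_i(X_1-X_2))$. For $a>0$ we have the identity $\log(1+x^2/a^2)=2\int_0^\infty(1-\cos tx)\,\e^{-at}\,dt/t$. Therefore
\[
\EE\log(a^2+Y^2)\ge\tfrac12\sum_{i=1}^2\EE\log\big(a^2+v_i^2(X_1-X_2)^2\big)\ge2\,\EE\log|X_1-X_2| .
\]
Letting $a\to0$ completes the proof.
\end{IEEEproof}

\subsection{Rotations with prescribed entries}
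\begin{lemma}
\label{lem:seed}
There are rotations $U_0$, one in each dimension $B$, with the following property. For every fixed $R$, the L\'evy distance between the empirical distribution of the entries of $\sqrt B\,U_0v$ and the law of $\sum_jv_jX_j$ tends to zero, uniformly over integer vectors with $|v|\le R$.
\end{lemma}
\begin{IEEEproof}
Let $r$ be a power of two, and let $a_1,\dots,a_r\ge0$ satisfy $\sum_ia_i^2=r$. Let $\nu$ be the law of $\pm a_i$ with uniform index and sign. Such laws approximate $\mu$ weakly. By a diagonal argument, it suffices to prove the lemma with a fixed $\nu$ in place of $\mu$.

\emph{Step 1: one orthogonal matrix with the right rows.} On the space with basis $e_x$, $x\in\FF_2^r$, define $\Gamma_ie_x=(-1)^{x_1+\dots+x_{i-1}}e_{x+e_i}$. These matrices are symmetric, anticommute and square to $I$. Hence $\Gamma=r^{-1/2}\sum_ia_i\Gamma_i$ is orthogonal.

Choose a linear map $\FF_2^r\to\FF_2^{\log_2r}$ that sends the $r$ unit vectors to distinct points. Let $H$ be block diagonal, with a normalized Hadamard block on each fibre of this map. For every $x$, the points $x+e_i$ lie one in each fibre. So each row of $\Gamma H$ has $2^r/r$ entries of modulus $a_i2^{-r/2}$ for each $i$.

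Let $p$ be the least prime with $p^2\ge B$. Hadamard matrices exist in order $\ell+1$ for every prime $\ell\equiv3\pmod4$, and the ratio of consecutive such primes tends to $1$. Taking the tensor product of $\Gamma H$ with a normalized one, we get an orthogonal matrix $A$ of order $q\ge p$, with $pq=(1+o(1))B$. Each row of $A$ has $q/r$ entries of modulus $a_i/\sqrt q$ for each $i$.

\emph{Step 2: independent columns.} We combine copies of $A$ along an affine plane, in the manner of Steiner tight frames \cite{FMT12}. For $h\in\FF_p$, let $E_h:\RR^{\FF_p^2}\to\RR^{\FF_p}$ send $e_{(t_1,t_2)}$ to $e_{t_1+ht_2}$. Let $J_h:\RR^{\FF_p}\to\RR^q$ send the basis vectors to distinct random basis vectors with independent random signs, independently over $h$. Let $\Pi$ be the projection onto the zero-mean vectors of $\RR^{\FF_p}$. Stack the blocks indexed by $h$ to form the $pq\times p^2$ matrices
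\[
W^\circ=p^{-1/2}\big[AJ_hE_h\big]_h,\qquad W=p^{-1/2}\big[AJ_h\Pi E_h\big]_h .
\]
The columns of $W^\circ$ have norm $1$ and entries $O(B^{-1/2})$, and each is at distance $p^{-1/2}$ from the corresponding column of $W$. The matrix $p^{-1}E_h^T\Pi E_h$ is the projection onto the zero-mean functions of $t_1+ht_2$. These subspaces are mutually orthogonal, so $\|W\|\le1$.

Fix $k\le\log B$ distinct columns. For all but at most $k^2$ values of $h$, their images under $E_h$ are distinct. In each row of such a block, the corresponding $k$ entries of $\sqrt{pq}\,W^\circ$ are a sample without replacement from a row of $\sqrt qA$, with independent signs. Their law is within $k^2/q$ of $\nu^{\otimes k}$ in total variation.

The $p$ blocks are independent. By Hoeffding's inequality, the frequency of any given $k$-tuple of values differs from its mean by more than $p^{-1/4}$ with probability at most $2\e^{-2\sqrt p}$. There are only $\e^{O(\log^2B)}$ choices of columns and values. We may thus fix the $J_h$ so that, for each fixed $k$, the joint empirical law of any $k$ distinct columns of $\sqrt{pq}\,W^\circ$ tends uniformly to $\nu^{\otimes k}$.

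\emph{Step 3: exact orthogonality.} Delete $o(B)$ rows and columns of $W$ to obtain a $B\times B$ matrix $W'$. It has $\|W'\|\le1$, and its columns have norm $1-o(1)$ uniformly. Write $W'=U_0S$, with $U_0$ orthogonal and $0\preceq S\preceq I$. Since $(I-S)^2\preceq I-S^2$,
\[
|(U_0-W')e_j|^2\le1-|W'e_j|^2=o(1).
\]
For $|v|\le R$, the vector $U_0v$ therefore differs by $o(1)$ in norm from the corresponding combination of the truncated columns of $W^\circ$. The lemma follows from Step 2.
\end{IEEEproof}

\subsection{A small random rotation}
Fix $\eta\in(0,1/4)$ and let $\varphi$ be uniform on $[\eta,2\eta]$. Let $R_\varphi$ rotate $\lfloor B/2\rfloor$ disjoint coordinate planes by the angle $\varphi$, fixing the last coordinate if $B$ is odd. With an independent Haar orthogonal matrix $O$, define
\[
V=OR_\varphi O^T,\qquad U=VU_0 .
\]
Then $U$ is a rotation and $\|U-U_0\|\le2\eta$. Let $\xi$ be a standard Gaussian vector in $\RR^B$.

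\begin{lemma}
\label{lem:compare}
Let $w$ be a fixed unit vector, and let $x$ be $\sqrt B\,Uw$ or $\sqrt B\,U^Tw$. There is a random variable $t\in(0,1]$, with $\Pr(t\le t_0)\le t_0^{B-1}$ for all $t_0$, such that
\[
\EE[F(x)\mid t]\le\frac C{(\eta t)^2}\ \sup_{a\in\RR^B}\EE_\xi F(a+\eta t\,\xi/4)
\]
for every measurable $F\ge0$ that is nonincreasing along rays from the origin.
\end{lemma}
\begin{IEEEproof}
We have $U^T=V'U_0^T$, where $V'=U_0^TV^TU_0$ has the law of $V$. So it suffices to treat $x=\sqrt B\,Vw$. Let $t$ be the norm of the component of $O^Tw$ in the rotated planes. It equals $1$ for even $B$. For odd $B$, $t^2$ has the law ${\rm Beta}(\frac{B-1}2,\frac12)$, which stochastically dominates ${\rm Beta}(\frac{B-1}2,1)$. This gives the tail bound.

The angle $\psi$ between $w$ and $Vw$ satisfies $\sin(\psi/2)=t\sin(\varphi/2)$. Hence $\sin\psi\ge\eta t/2$ and $d\psi/d\varphi\ge t/2$. By invariance under the orthogonal maps that fix $w$, we can write
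\[
Vw=w\cos\psi+\frac{\xi'}{|\xi'|}\sin\psi,
\]
where $\xi'$ is standard Gaussian on $w^\perp$ and $t,\varphi,\xi'$ are independent. The event $\sqrt B/2\le|\xi'|\le2\sqrt B$ has probability at least $1/2$ and is independent of $(t,Vw)$. We restrict to it at the cost of a factor $2$.

On this event, $x=\sigma(\xi'+\zeta w)$ with $\sigma\ge\eta t/4$ and $\zeta=|\xi'|\cot\psi\in[0,4\sqrt B/(\eta t)]$. Given $(t,\xi')$, the density of $\zeta$ is at most $4/(\eta t\sqrt B)$. Therefore
\[
\EE[F(x)\mid t]\le\frac8{\eta t\sqrt B}\int_0^{4\sqrt B/(\eta t)}\EE_{\xi'}F\big(\eta t(\xi'+\zeta w)/4\big)\,d\zeta .
\]
On each interval $[j,j+1]$, Lebesgue measure is at most $C$ times the Gaussian law of mean $j$ and variance $1$. The integral over that interval is thus at most $C\,\EE_\xi F(\eta t(\xi+jw)/4)$. Summing over $j$ proves the lemma.
\end{IEEEproof}

Call a set $\Bc$ star-shaped if $\sigma\Bc\subset\Bc$ for $0<\sigma\le1$, and put $\kappa=\eta/8$. Separating the event $t<1/2$, we obtain for every such set
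\begin{equation}
\Pr(x\in\Bc)\le2^{1-B}+C_\eta\sup_a\Pr(a+\kappa\xi\in\Bc).
\label{eq:star}
\end{equation}

\subsection{Product distances}
For $v\ne0$, let $x=\sqrt B\,Uv/|v|$ and $\Lambda_\tau(v)=\sum_b\log^+(\tau/|x_b|)$. Then
\begin{equation}
\log\Delta(U,v)=2\log|v|+\frac2B\sum_b\log|x_b|\ge2\log|v|-\frac2B\Lambda_1(v).
\label{eq:dl}
\end{equation}

\emph{Long vectors.} For $0<s<1$, $0<\sigma\le1$ and real $a$, we have $\EE\max(1,|a+\sigma\xi_1|^{-s})\le C\sigma^{-s}/(1-s)$. Also $\EE\,t^{-sB-2}\le B$ when $s\le1-4/B$. For such $s$, Lemma \ref{lem:compare} gives
\begin{equation}
\EE\,\e^{s\Lambda_1(v)}\le\big(C_\eta/(1-s)\big)^B .
\label{eq:moment}
\end{equation}
Let $\e^2\le R\le Q\sqrt B$ and take $s=1-1/\log R$. Markov's inequality gives $\Pr(\Lambda_1(v)>B\log R)\le(C_\eta\log R/R)^B$. There are at most $(C(1+R/\sqrt B))^B$ integer vectors with $R\le|v|\le2R$. By \eqref{eq:dl}, one of them has $\Delta(U,v)<1$ with probability at most
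\[
\Big(C_\eta\log R\,\Big(\frac1R+\frac1{\sqrt B}\Big)\Big)^B .
\]
Since $\log Q=o(\sqrt B)$, this is at most $2^{-B}$ for $R_0\le R\le Q\sqrt B$, where $R_0$ depends only on $\eta$. Summing over dyadic values of $R$ shows that, with high probability, $\Delta(U,v)\ge1$ for all $v\in\Dc$ with $|v|\ge R_0$.

When $Q$ is fixed, \eqref{eq:moment} with $s=1/2$ and $|\Dc|\le(2Q)^B$ also show that, with high probability,
\begin{equation}
\max_{v\in\Dc}\Lambda_1(v)=O(B).
\label{eq:all}
\end{equation}

\emph{Short vectors.} We have $\EE\exp\big(\frac12\log^+(\tau/|a+\kappa\xi_1|)\big)\le1+\tau/\kappa$. By \eqref{eq:star} and Markov's inequality,
\[
\Pr\big(\Lambda_\tau(v)\ge4B\tau/\kappa\big)\le2^{1-B}+C_\eta\e^{-B\tau/\kappa}.
\]
There are $\e^{O(\log^3B)}$ integer vectors with $|v|\le\log B$. Taking a union bound over these and over dyadic $\tau$, we get with high probability
\begin{equation}
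\Lambda_\tau(v)\le64B\tau/\eta\qquad\text{for }0<|v|\le\log B\text{ and }B^{-1/2}\le\tau\le1 .
\label{eq:short}
\end{equation}

Now fix $R$ and let $0<|v|\le R$. Put $x^\circ=\sqrt B\,U_0v/|v|$ and $Z=\sum_jv_jX_j/|v|$, so that $|x-x^\circ|\le2\eta\sqrt B$. We use the inequality
\[
\log|x_b|\ge\log\max(|x_b|,\sqrt\eta)-\tfrac32\log(1/\eta)\,{\bf1}\{|x_b|<\sqrt\eta\}-\log^+(\eta^2/|x_b|)
\]
and average each term over $b$.

The first term is bounded below and is $\eta^{-1/2}$-Lipschitz in $x_b$. By Lemma \ref{lem:seed}, its average is at least $\EE\log|Z|-2\sqrt\eta-o(1)$. For the second, $|x_b|<\sqrt\eta$ implies $|x_b^\circ|\le2\sqrt\eta$ or $|x_b-x_b^\circ|>\sqrt\eta$. By Lemma \ref{lem:seed} and (F3), this holds for a fraction at most $C\sqrt\eta+4\eta+o(1)$ of the indices. The average of the third is at most $64\eta$ by \eqref{eq:short}. With Lemma \ref{lem:law} we obtain, uniformly for $0<|v|\le R$,
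\begin{equation}
\log\Delta(U,v)\ge-\log\lambda-C\sqrt\eta\log(1/\eta)-o(1).
\label{eq:good}
\end{equation}
The constant $C$ does not depend on $R$. Choosing first $\eta$ small and then $R=R_0$ proves Proposition \ref{prop:lb}.

\section{Proof of Proposition \ref{prop:list}}
\label{app:list}
Let $U$ be the random rotation of Appendix \ref{app:lb}, with $\eta$ so small that the right-hand side of \eqref{eq:good} eventually exceeds $-\log(\lambda+\epsilon/4)$.

\subsection{Two geometric properties}
\begin{lemma}
\label{lem:geom}
There are $c_1,\theta_0\in(0,1/2)$, depending on $\eta$ and $Q$, such that with high probability every $M$ with $\|M-U\|\le\log^{-4}B$ satisfies the following for all $f\in\RR^B$ and all sets $S$ of coordinates.
\begin{enumerate}
\item If $|S|=\theta B$ with $\theta\ge\log^{-2}B$, and $\|f\|_1\le c_1\theta^3\sqrt B\,|f|$, then $|(Mf)_S|\ge c_1\theta^{3/2}|f|$.
\item If $|S|\ge(1-\theta_0)B$, $\|f\|_\infty\le Q$ and $|f|\ge c_1\sqrt B/32$, then $|(Mf)_S|\ge\theta_0|f|/2$.
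\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) Put $\tau=\kappa\theta/(2\e^3)$ and $\delta=\tau\sqrt{\theta/2}/5$, so that $\delta=c'\theta^{3/2}$ with $c'$ depending only on $\eta$. The set of vectors with at least $j=\lceil\theta B/2\rceil$ entries of modulus at most $\tau$ is star-shaped. It contains $a+\kappa\xi$ with probability at most $\binom Bj(\tau/\kappa)^j\le\e^{-\theta B}$. By \eqref{eq:star}, a fixed unit vector $w$ therefore satisfies $|(Uw)_S|\ge5\delta$ for all $S$ of size $\theta B$, except with probability $2^{1-B}+C_\eta\e^{-\theta B}$.

Let $n=\lceil(c_1/c')^2\theta^3B\rceil$. For small $c_1\le c'$, the net in (F1) has at most $\e^{\theta B/2}$ points, uniformly in $\theta$. So with high probability the bound holds at all net points, for each of the at most $B$ values of $\theta$.

A unit vector $f$ as in the statement is within $\|f\|_1/\sqrt n\le\delta$ of its restriction to its $n$ largest entries. It is thus within $3\delta$ of a net point. Hence $|(Uf)_S|\ge2\delta$, and $|(Mf)_S|\ge\delta$ because $\log^{-4}B=o(\delta)$.

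2) Let $L=32Q/c_1$ and $\pi_0=\Pr(\kappa\xi_1>L+1)$. The set $\Bc$ of vectors with at most $\pi_0B/2$ entries of modulus above $L+1$ is star-shaped. By the Chernoff bound, it contains $a+\kappa\xi$ with probability at most $\e^{-\pi_0B/8}$. Take $\theta_0$ so small that $9\theta_0^2\le\pi_0/2$, and that the net in (F1) with $n=\lfloor\theta_0B\rfloor$ and $\delta=\theta_0$ has at most $\e^{\pi_0B/16}$ points. By \eqref{eq:star}, with high probability no net point $w$ has $\sqrt B\,U^Tw\in\Bc$.

Suppose that $|(Uf)_S|<\theta_0|f|$. Then $Uf/|f|$ is within $3\theta_0$ of a net point $w$. So $\sqrt B\,U^Tw$ is within $3\theta_0\sqrt B$ of $\sqrt Bf/|f|$, whose entries are bounded by $L$. This puts $\sqrt B\,U^Tw$ in $\Bc$, a contradiction. The claim for $M$ follows.
\end{IEEEproof}

From now on we fix a realization of $U$ that satisfies \eqref{eq:all}, \eqref{eq:short} and Lemma \ref{lem:geom}.

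\subsection{The precoder}
Put $\theta_1=\theta_0/200$, $r=\lceil60/\theta_0\rceil$ and $c=1/r$. For large $B$ there are primes $p$ and $p'$ with $B\le p^r\le2B$ and $B^3\le p'\le2B^3$. Let $D=\lceil B^{1/2+2c}\rceil$ and $P=B^5$.

For $\ell\in\{p,p'\}$, split the coordinates into groups of size $\lfloor\log_Q\ell\rfloor$, the last possibly shorter. Read each group as an integer in base $Q$, modulo $\ell$. This defines an additive map $\Phi_\ell:\ZZ^B\to\FF_\ell^{K_\ell}$ that is injective on $\Uc$. We have $K_p=O(B/\log B)$, and $K=K_{p'}$ satisfies $K\log P\le2B\log Q$ for large $B$.

\emph{The leading code.} There are $\Omega(B)$ monomials of degree at most $\theta_1p/4$ in $r$ variables. Choose $K_p$ of them, and use $\Phi_p(u)$ as their coefficients. Evaluating the resulting polynomial at $B$ fixed distinct points of $\FF_p^r$ gives a vector $C_0u$, for some matrix $C_0$ over $\FF_p$.

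Identify $\FF_p^r$ with the field $\FF_{p^r}$. Each coordinate function is then a trace, and so a polynomial of degree $p^{r-1}$. Hence $C_0u$ consists of values of a univariate polynomial of degree at most $\theta_1B/2$. Reed--Solomon decoding recovers $u$ in polynomial time from any $\lceil\theta_1B\rceil$ entries of $C_0u$, provided that fewer than $\theta_1B/4$ of them are wrong.

\emph{The trailing code.} Take a Cauchy matrix over $\FF_{p'}$ with $K$ columns and with rows indexed by the pairs $(b,i)$, $b\le B$, $1\le i\le K$. All its square submatrices are nonsingular. Let $C_i$ be the integer matrix with entries in $[0,p')$ such that, modulo $p'$, $(C_iv)_b$ is the product of row $(b,i)$ with $\Phi_{p'}(v)$.

\emph{Rounding.} Round each $DU_{bj}$ independently to one of its two neighbours in $(C_0)_{bj}+p\ZZ$, so that the mean is $DU_{bj}$. By (F2), some outcome $\widetilde C_0$ has $\|\widetilde C_0-DU\|\le Cp\sqrt B$. Define
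\[
M=\frac1D\Big(\widetilde C_0+\sum_{i=1}^KP^{-i}C_i\Big).
\]
Then $\|M-U\|=O(B^{-c})$, so Lemma \ref{lem:geom} applies to $M$. Meeting the energy constraint requires scaling $M$ by a factor $1+o(1)$. This changes $\Delta$ and the effective $\rho$ by factors $1+o(1)$, which the estimates below absorb, so we ignore it.

For an integer vector $v$ with $\|v\|_\infty\le Q$, we have
\begin{equation}
D(Mv)_b=\sum_{i=0}^KP^{-i}d_{b,i},\qquad d_{b,i}\in\ZZ,\qquad|d_{b,i}|\le2QB^4\le P/8\quad(i\ge1).
\label{eq:digits}
\end{equation}
The terms after the $i$-th sum to at most $P^{-i}/4$ in modulus. So if $D(Mv)_b$ is known with error less than $P^{-i}/4$, successive rounding gives the digits $d_{b,0},\dots,d_{b,i}$.

\subsection{Proof of property 1)}
Let $v\in\Dc$. The vector $\Phi_{p'}(v)$ is nonzero and has at most $k=\min(K,|v|^2)$ nonzero entries. By the Cauchy property, fewer than $k$ of the digits $d_{b,i}$ with $i\ge1$ vanish. Let $i_b\ge1$ be the least index with $d_{b,i_b}\ne0$. Then $\sum_b(i_b-1)<k$, and \eqref{eq:digits} gives $D|(Mv)_b|\ge P^{-i_b}/2$.

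Put $x=\sqrt B\,Uv/|v|$ and $\tilde x=\sqrt B\,Mv/|v|$. Let $\Ec$ be the set of $b$ with $|x_b|\le B^{-c/4}$ or $|x_b-\tilde x_b|>B^{-c/2}$. Outside $\Ec$ we have $|\tilde x_b|\ge(1-B^{-c/4})|x_b|$. On $\Ec$ we use $|\tilde x_b|\ge P^{-i_b-1}$ and $|x_b|\le P$. Thus
\[
\sum_b\log|\tilde x_b|\ge\sum_b\log|x_b|-o(B)-(3|\Ec|+k)\log P .
\]
Since $|x-\tilde x|^2=O(B^{1-2c})$, the second condition defining $\Ec$ holds for $O(B^{1-c})$ indices. The first holds for $O(B/\log B)$ indices by \eqref{eq:all}. When $|v|\le\log B$, it holds for only $O(B^{1-c/4})$ indices, by \eqref{eq:short} with $\tau=\e B^{-c/4}$.

It follows that $\log\Delta(M,v)\ge\log\Delta(U,v)-o(1)$ for $|v|\le\log B$. By \eqref{eq:dl} and \eqref{eq:all}, we also have $\log\Delta(M,v)\ge2\log|v|-O(1)$ on all of $\Dc$. Choose a constant $R$ such that $\Delta(M,v)^m\ge2Q$ whenever $|v|>R$. There are $B^{O(1)}$ integer vectors with $|v|\le R$, and so \eqref{eq:good} gives
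\[
\sum_{v\in\Dc}\Delta(M,v)^{-mB}\le B^{O(1)}(\lambda+\epsilon/2)^{mB}+1 .
\]
This proves 1).

\subsection{The list}
Let $\tilde y_b=y_b/g_b$, and let $S_k$ be the set of the $k$ blocks with the largest $g_b$. For the analysis, put $a_b=g_b/|z|$ and let $a_{(1)}\ge\dots\ge a_{(B)}$ be the ordered values. Then
\begin{equation}
|(\tilde y-Mu)_{S_k}|\le1/a_{(k)} .
\label{eq:noise}
\end{equation}
Put $k_0=\lceil(1-\theta_0)B\rceil$, $k_1=\lceil\theta_1B\rceil$ and $k_2=\lceil B/\log^2B\rceil$, and let $W\ge1$ be a constant chosen below. The list $\Lc$ consists of all points of $\Uc$ produced by the following three procedures.

\emph{Procedure 1.} Select the $K$ pairs $(b,i)$, $1\le i\le K$, with the largest $g_bP^{-i}$. Read their digits from $D\tilde y_b$, and solve the Cauchy system for $\Phi_{p'}(u)$.

A digit is read correctly if $a_b\ge P^{i+1}$, because $4D<P$. If the procedure fails, then fewer than $K$ pairs satisfy this inequality, and hence
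\begin{equation}
\sum_b\log^+(a_b/P^2)\le K\log P\le2B\log Q .
\label{eq:f1}
\end{equation}

\emph{Procedure 2.} For $b\in S_{k_1}$, round $D\tilde y_b$ to an integer and reduce it modulo $p$. Decode the leading code from these values.

By \eqref{eq:digits} and \eqref{eq:noise}, at most $16D^2/a_{(k_1)}^2$ values are wrong. This is $o(B)$ when $a_{(k_1)}\ge B^{3c}$. Failure therefore implies
\begin{equation}
a_{(k_1)}<B^{3c}.
\label{eq:f2}
\end{equation}

\emph{Procedure 3.} First minimize $|(\tilde y-Mu')_{S_{k_0}}|$ over $u'\in[0,Q-1]^B$, and round the minimizer to a nearest point $u^{(1)}\in\Uc$. To \emph{refine} a point $u^\circ\in\Uc$ means the following: for each $k\le B$ and each integer $R\in[0,QB]$, minimize $|(\tilde y-Mu')_{S_k}|$ subject to $\|u'-u^\circ\|_1\le R$, and round to a nearest point of $\Uc$. Refine $u^{(1)}$, and then refine each of the results. Output all points of $\Uc$ within distance $4W/c_1$ of a point obtained in the second refinement.

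We claim that failure implies at least one of
\begin{align}
&a_{(k_0)}<B^{-1/4},\label{eq:f3}\\
&a_{(k)}<W^{-1}(B/k)^{3/2}\quad\text{for all }k\ge k_2.\label{eq:f4}
\end{align}
Consider a refinement with $R=\|u-u^\circ\|_1$ and $k=\theta B\ge k_2$, and let $f=u'-u$. Since $u$ is feasible, \eqref{eq:noise} gives $|(Mf)_{S_k}|\le2/a_{(k)}$. Let $J$ be the support of $u-u^\circ$, which has at most $|u-u^\circ|^2$ elements. The constraint gives $\|f_{J^c}\|_1\le\|f_J\|_1$, so $\|f\|_1\le2|u-u^\circ|\,|f|$. Rounding at most doubles the distance to $u$. By part 1) of Lemma \ref{lem:geom}, the rounded point is therefore within
\begin{equation}
\frac4{c_1\theta^{3/2}a_{(k)}}\ \text{ of }u,\qquad\text{provided that }2|u-u^\circ|\le c_1\theta^3\sqrt B .
\label{eq:refine}
\end{equation}

Suppose that neither \eqref{eq:f3} nor \eqref{eq:f4} holds. In the initial minimization, $f=u'-u$ has $\|f\|_\infty\le Q$ and $|(Mf)_{S_{k_0}}|\le2B^{1/4}$. Part 2) of Lemma \ref{lem:geom} forces $|f|<c_1\sqrt B/32$, and so $|u^{(1)}-u|\le c_1\sqrt B/16$. As $k_0\ge B/2$, we may apply \eqref{eq:refine} with $k=k_0$. The first refinement thus yields a point within $O(B^{1/4})$ of $u$. This point meets the condition in \eqref{eq:refine} for every $k\ge k_2$. Taking a $k$ that violates \eqref{eq:f4}, the second refinement yields a point within $4W/c_1$ of $u$. This proves the claim.

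The procedures require linear algebra over finite fields, Reed--Solomon decoding, polynomially many convex quadratic programs \cite{KTK80}, and the enumeration of integer points in balls of constant radius. They run in polynomial time.

\subsection{Proof of property 2)}
If $u\notin\Lc$, then \eqref{eq:f1} and \eqref{eq:f2} hold, together with \eqref{eq:f3} or \eqref{eq:f4}. Let $\Omega\subset\RR_+^B$ be the set that these conditions define in the variables $T_b=a_b^{2m}$. Given $z$, the $T_b$ are independent, with densities at most $m^{m-1}(|z|^2/\rho)^m/\Gamma(m)$. In the rest of the proof, $C$ depends only on $m$ and $Q$. Since $\EE|z|^{2mB}\le(CB)^{mB}$,
\begin{equation}
\Pr(u\notin\Lc)\le C^B(B/\rho)^{mB}\,{\rm vol}(\Omega).
\label{eq:vol}
\end{equation}

Put $L=B^{20m}$. Condition \eqref{eq:f1} implies $\prod_b\min(1,L/T_b)^2\ge Q^{-8mB}$, and the same holds for the product over any subset of the coordinates. As $\int_0^\infty\min(1,L/T)^2\,dT=2L$, any $k$ given coordinates range over a set of volume at most $Q^{8mB}(2L)^k$.

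First consider the part of $\Omega$ where \eqref{eq:f3} holds. There are at most $3^B$ ways to choose the $k_1$ largest coordinates and the $B-k_0+1\ge\theta_0B$ smallest. The smallest are below $B^{-m/2}$, and by \eqref{eq:f2} the intermediate ones are below $B^{6mc}$. Since $20\theta_1+6c\le\theta_0/5$, this part has volume at most
\[
3^BQ^{8mB}(2L)^{k_1}B^{6mcB-m\theta_0B/2}\le C^BB^{-m\theta_0B/4}.
\]

Next consider the part where \eqref{eq:f4} holds. There are at most $2^B$ ways to choose the $k_2$ largest coordinates. The others satisfy
\[
\sum_b(W^{2m}T_b)^{1/(6m)}\le\sum_{k\le B}(B/k)^{1/2}\le2B .
\]
Also $\int_0^\infty\exp\big(-(W^{2m}T)^{1/(6m)}\big)\,dT=\Gamma(6m+1)W^{-2m}$. This part therefore has volume at most
\[
2^BQ^{8mB}(2L)^{k_2}\,\e^{2B}\big(\Gamma(6m+1)W^{-2m}\big)^{B-k_2}\le(CW^{-m})^B .
\]

Choose $W$ large in terms of $m$, $Q$ and $\beta$. For all large $B$, \eqref{eq:vol} then gives $\Pr(u\notin\Lc)\le(\beta B/(2\rho))^{mB}$ for every $\rho>0$. This proves 2).

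\end{document}
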